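# Beating vector solitons in linearly coupled Kerr media: existence criterion and complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bright beating solitons of two linearly coupled modes with an arbitrary Hamiltonian Kerr nonlinearity. Unequal self- and cross-phase modulation and all four-wave mixing terms are allowed. Neither integrability nor periodicity along the propagation direction is assumed. We prove that a beating soliton can exist only if the nonlinearity is invariant under the polarization rotation generated by the linear coupling. In self-focusing media with nonzero coupling this condition is also sufficient. Every beating soliton is a rotated superposition of two orthogonally polarized stationary waves. Outside the Manakov case it has a single beating frequency, while in the Manakov case it can have four.

*Keywords:* Beating vector solitons, Non-degenerate vector solitons, Linear coupling, Four-wave mixing.

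## 1. Introduction

A beating soliton (BS) is a vector pulse whose components exchange intensity while the total intensity travels unchanged. Such states were first built by rotating dark-bright solitons [1,2]. The resulting families on a nonzero background have been catalogued for the two-component Manakov system [3] and extended to three components [4].

Stalin and Lakshmanan [5] obtained bright BSs of the linearly coupled Manakov system and studied their collisions. They applied a known rotation [7] to the non-degenerate solitons of [6]. A related superposition in another integrable model gives breathing solitons [8]. The stationary Manakov profiles have been classified [9,10], and their stability has been analysed [11]. In non-integrable fibres, pulses with a fixed profile and an oscillating polarization have been used as an approximation [12].

The exact constructions all start from a symmetry and a known solution. They leave open which media support BSs, and whether other BSs exist. We answer both questions for the system

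$$iq_z+q_{tt}+Hq+\frac12\frac{\partial G}{\partial\bar q}=0,\qquad H=\begin{pmatrix}\rho&\nu\\ \bar\nu&-\rho\end{pmatrix},\qquad q(z,t)\in\mathbb C^2. \tag{1}$$

The eigenvalues of $H$ are $\pm\Gamma$, where $\Gamma=\sqrt{\rho^2+|\nu|^2}$. The Kerr energy $G$ is any real phase-invariant quartic form. In an orthonormal basis of $\mathbb C^2$ it reads

$$G=g_1|q_1|^4+2g_{12}|q_1q_2|^2+g_2|q_2|^4+2\,\mathrm{Re}\big[(c_1|q_1|^2+c_2\bar q_1q_2+c_3|q_2|^2)\,\bar q_1q_2\big]. \tag{2}$$

The model of [5] is the member $G=2|q|^4$ of this nine-parameter family.

Our method expands the soliton tail in decaying exponentials, as Kichenassamy did for time-periodic breathers of wave equations [13]. Here the existence of the expansion has to be proved without periodicity. We then isolate its extreme terms by a Newton polygon argument, similar in spirit to the use of extreme harmonics in [14].

Section 2 gives the classification and the resulting beating features. Section 3 proves that no other BSs exist, and Section 4 concludes.

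## 2. Beating non-degenerate vector solitons

By a *soliton* we mean a nonzero smooth solution of (1) on $\mathbb R^2$, with $q(z,\cdot)\in H^1$, such that

$$|q|^2=I(t-v_gz),\qquad I(t)\le Ce^{-2\kappa|t|}\quad\text{for some }\kappa>0 .$$

By Galilean invariance we take $v_g=0$. The soliton is *stationary* if $q=e^{i\lambda z}\phi(t)$, and *beating* otherwise. An orthonormal basis is *incoherent* if $c_1=c_2=c_3=0$ in it. The decisive condition is

$$G(e^{iHz}q)=G(q)\quad\text{for all } z \text{ and } q. \tag{3}$$

For $\Gamma\neq0$ it says that the eigenbasis of $H$ is incoherent.

**Theorem.** *(i) If (1) has a BS, then (3) holds and the BS has the form*

$$q=e^{iHz}\big(u_1(t)e^{ik_1^2z}\,\mathbf n_1+u_2(t)e^{ik_2^2z}\,\mathbf n_2\big). \tag{4}$$

*Here $(\mathbf n_1,\mathbf n_2)$ is an incoherent basis, $k_1,k_2>0$, and $u_1,u_2$ are real decaying solutions of*

$$u_j''+(g_ju_j^2+g_{12}u_{3-j}^2)u_j=k_j^2u_j,\qquad j=1,2. \tag{5}$$

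*(ii) If (3) holds, every nonzero function of this form is a soliton.*

*(iii) If $\Gamma\ne0$ and $G(q)>0$ for $q\ne0$, then BSs exist if and only if (3) holds.*

Part (i) is the main result and is proved in Section 3. Part (ii) follows by substitution.

For sufficiency in (iii) we use known solutions of (5) [15], with $\mathbf n_1,\mathbf n_2$ the eigenvectors for $\Gamma,-\Gamma$.

- If $g_{12}\le0$, positivity of $G$ makes the solution of $g_1p_1+g_{12}p_2=g_{12}p_1+g_2p_2=2$ positive. Take $u_j=\sqrt{p_j}\,\mathrm{sech}\,t$ and $k_1=k_2=1$.
- If $g_{12}>0$, linearize (5) on even functions at $(\sqrt{2/g_1}\,\mathrm{sech}\,t,0)$, with $k_1=1$. At $k_2=\ell$, where $\ell(\ell+1)=2g_{12}/g_1$, the kernel is spanned by $(0,\mathrm{sech}^\ell t)$. Bifurcation from a simple eigenvalue [16] gives solutions with both $u_j\not\equiv0$. They are non-degenerate ($k_1\ne k_2$) when $g_{12}\neq g_1$.

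Rescaling the solution of (5) ensures $2\Gamma+k_1^2-k_2^2\ne0$, so (4) beats.

To display the beating, let $\nu$ be real, $(\rho,\nu)=\Gamma(\cos\theta,\sin\theta)$ and $\Delta=k_1^2-k_2^2$. Let $(\mathbf n_1,\mathbf n_2)$ be the eigenbasis rotated through an angle $\vartheta$. Up to constant phases in the cosines, (4) gives

$$\begin{aligned}|q_1|^2-|q_2|^2={}&(u_1^2-u_2^2)\big[\cos\theta\cos2\vartheta-\sin\theta\sin2\vartheta\cos2\Gamma z\big]-2u_1u_2\cos\theta\sin2\vartheta\cos\Delta z\\&-2u_1u_2\sin\theta\big[\cos^2\!\vartheta\cos(2\Gamma+\Delta)z-\sin^2\!\vartheta\cos(2\Gamma-\Delta)z\big].\end{aligned}$$

Rotations of the Poincaré sphere about two different axes generate all rotations. So if $G$ is not a multiple of $|q|^4$, the incoherent basis is unique up to order and phases. Then $\vartheta=0$, and the only beating frequency is $|2\Gamma+\Delta|$.

In the Manakov case $\vartheta$ is free, and the frequencies $2\Gamma$, $|\Delta|$ and $|2\Gamma\pm\Delta|$ occur. The profiles are the degenerate and non-degenerate solitons [9,10]. The BSs of [5] are those with $\vartheta=0$.

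As an application, consider the usual fibre and condensate model with real $\nu\ne0$:

$$\begin{aligned}iq_{1,z}+q_{1,tt}+2(\sigma_1|q_1|^2+\sigma_{12}|q_2|^2)q_1+2\varepsilon q_2^2\bar q_1+\rho q_1+\nu q_2&=0,\\ iq_{2,z}+q_{2,tt}+2(\sigma_{12}|q_1|^2+\sigma_2|q_2|^2)q_2+2\varepsilon q_1^2\bar q_2-\rho q_2+\nu q_1&=0.\end{aligned}$$

In Stokes variables,

$$G=\mathrm{const}\cdot S_0^2+(\sigma_1-\sigma_2)S_0S_3+\tfrac12(\sigma_1+\sigma_2-2\sigma_{12})S_3^2+\varepsilon(S_1^2-S_2^2).$$

Condition (3) is invariance under rotation about the axis $(\nu,0,\rho)$, that is,

$$\sigma_1=\sigma_2=\sigma_{12}-\varepsilon,\qquad \rho\,\varepsilon=0 .$$

Without four-wave mixing, any departure from the Manakov coefficients therefore removes all BSs. With $\rho=0$, $\sigma_1=\sigma_2>0$ and $\sigma_{12}>0$, exactly one value of $\varepsilon$ restores them.

## 3. Tail dynamics of beating vector solitons

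Let $q$ be a BS and put $J=\mathrm{Im}\,q^\dagger q_t$. Equation (1) gives $\partial_z|q|^2=-2J_t$ and $2J_z=(I''-4|q_t|^2+G)_t$. Since $q(z,\cdot)\in H^1$, the constants of integration vanish:

$$\mathrm{Im}\,q^\dagger q_t=0,\qquad 4|q_t|^2-G=I''. \tag{6}$$

In particular, $K=4|q_t+q|^2-G=I''+4I'+4I$ is independent of $z$, and $q_t$ is bounded on each strip $|t|\le\text{const}$.

### 3.1. Asymptotic analysis

Put $\psi=e^{-iHz}q$ and $L=i\partial_z+\partial_t^2$. Then $L\psi$ is cubic in $\psi,\bar\psi$, with coefficients that are trigonometric polynomials in $z$.

We write $v=O_m$ if $v$ is bounded and is $O(e^{-m't})$ as $t\to+\infty$, uniformly in $z$, for every $m'<m$. A *term* is a function $p(t)e^{-Mt+iWz}$ with $p$ a polynomial, cut off smoothly in $t<0$ when it enters an estimate. It has *order* $M$, *frequency* $W$, *exponent* $(M,W)$ and *slope* $W/M$.

**Lemma 1.** *(a) Let $v=O_m$, $Lv=O_n$ and $0<m\le l<n$. Then, for $t\ge0$,*

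$$v=v_T+O(e^{-lt}),\qquad v_T=\int e^{-\mu t+i\mu^2z}\,dT(\mu),$$

*where $T$ is a distribution supported in $[m,n]$ and $v_T(\cdot,0)$ is bounded.*

*(b) If $v=O_m$ for all $m$, $|Lv|\le Ce^{-2\kappa|t|}|v|$, and $v_t$ is bounded on strips, then $v\equiv0$.*

*Proof.* At $z$-frequency $\lambda$ we have $L=\partial_t^2-\lambda$. Let $\chi(\lambda)$ equal 1 for $\lambda\le(l+\delta)^2$ and 0 for $\lambda\ge(l+2\delta)^2$, with a fixed smooth transition in $\sqrt\lambda-l$. A fundamental solution is

$$k(\lambda,\tau)=\chi\,\mathbf 1_{\tau<0}\frac{\sinh(\sqrt\lambda|\tau|)}{\sqrt\lambda}-(1-\chi)\frac{e^{-\sqrt\lambda|\tau|}}{2\sqrt\lambda}.$$

A multiplier $k$ has norm at most $C\|k\|_2^{1/2}\|\partial_\lambda k\|_2^{1/2}$ on $L^\infty(\mathbb R_z)$. On the dyadic piece $|\lambda|\sim2^j$ this gives a summable factor $2^{-j/4}$. Hence $k(\cdot,\tau)$ has norm at most $C_\delta e^{-l\tau}$ for $\tau>0$ and $C_\delta e^{(l+3\delta)|\tau|}$ for $\tau<0$, uniformly in $l$. Let $\mathcal G$ be the corresponding Green operator.

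(a) Take $l+3\delta<n$, so that $\mathcal GLv=O(e^{-lt})$. The difference $v-\mathcal GLv$ solves the free equation. Its frequencies above $(l+2\delta)^2$ vanish, since that part is bounded for all $t$. Its decay excludes the frequencies below $m^2$ and the growing exponentials. What remains is $v_T$.

(b) Integration by parts gives $v=\mathcal GLv$. Fix $\delta<\kappa/2$. If $|v|\le De^{-Nt}$ on $\mathbb R^2$, the choice $l=N+\delta$ gives $|v|\le C'De^{-(N+\delta)t}$, with $C'$ independent of $N$. By iteration, $v=0$ wherever $C'e^{-\delta t}<1$.

Now let $\varphi=(t-t_0)^2-z^2$. For $f$ supported in $t\ge t_0+1$, the commutator of the symmetric and antisymmetric parts of $e^{\tau\varphi}Le^{-\tau\varphi}$ gives

$$\|e^{\tau\varphi}Lf\|_2^2\ge(32\tau^3-2\tau)\|e^{\tau\varphi}f\|_2^2 .$$

Apply this to $v$ times a cutoff equal to 1 for $t\ge t_0+2$, and let $\tau\to\infty$. Then $v=0$ where $\varphi>4$ and $t>t_0$. Finally let $t_0\to-\infty$. ∎

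**Lemma 2.** *For every $m$ there is a finite sum of terms $S$ with $\psi=S+O_m$.*

*Proof.* This holds for $m=\kappa$ with $S=0$. We pass from $m$ to $m+\kappa/2$. Adding finitely many terms of order at least $m$ to $S$, we arrange that $v=\psi-S$ satisfies

$$Lv=V_1v+V_2\bar v+S_1+O_{2m+\kappa}. \tag{7}$$

Here $V_1,V_2$ are finite sums of terms of order at least $2\kappa$, and $S_1$ is one of order at least $m+2\kappa$. By Lemma 1(a), $v=v_T+O(e^{-(m+\kappa)t})$.

Call $f$ *$N$-negligible* if there is a nonzero polynomial $\Pi$ such that the convolution of $\Pi(\partial_t,\partial_z)f$ with each test function is $O_N$. This property has the following features.

- It is preserved by sums and conjugation.
- Terms and the function $I(t)$ have it for every $N$.
- Multiplication by a term of order $M$ raises $N$ by $M$. To see this, use a power of the shifted polynomial $\Pi$.
- If $Lf$ has it, so does $f$.

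Iterating (7) shows that $v$ is $(2m+\kappa)$-negligible. So is $|v|^2=I-|S|^2-2\,\mathrm{Re}\,S^\dagger v$, and hence so is $|v_T|^2$.

If the Laplace transform of a compactly supported distribution is $O(e^{-Nt})$, its support lies in $[N,\infty)$, by the Phragmén–Lindelöf and Paley–Wiener theorems. Also, $(\mu,\mu')\mapsto(\mu+\mu',\mu^2-\mu'^2)$ is a diffeomorphism for $\mu,\mu'>0$. So in the region $\mu+\mu'<2m+\kappa$, the distribution $T(\mu')^\dagger T(\mu)$ is supported on an algebraic curve.

Suppose $T$ had infinitely many support points below $m+\kappa/2$. Then three of them would lie pairwise off that curve. Testing $T$ near them would give three nonzero, mutually orthogonal vectors in $\mathbb C^2$, which is impossible. So the support there is finite. Boundedness in $z$ excludes derivatives of point masses, and the step is complete. ∎

The resulting expansion is nonzero by Lemma 1(b). It solves the equation formally and has $z$-independent intensity, so it also satisfies (6). We have

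$$L(pe^{-Mt+iWz})=\big(p_{tt}-2Mp_t+(M^2-W)p\big)e^{-Mt+iWz}.$$

The expansion is therefore generated recursively by its *free waves* $p(0)e^{-\mu t+i\mu^2z}$, and we call $\mu$ the *rate* of such a wave. Each coefficient is a finite sum of monomials in the free waves and their conjugates.

**Lemma 3.** *There are only finitely many free waves.*

*Proof.* Fix a free wave with amplitude $P\in\mathbb C^2$ and rate $\mu_0$. Take another with amplitude $R$ and large rate $\mu$, and consider the exponent $(\mu+\mu_0,\mu^2-\mu_0^2)$ in $I$.

A monomial of this order with largest rate $\mu_1$ has frequency at most $(\mu_1+C)(\mu+\mu_0)$. Thus $\mu_1\ge\mu-C'$, and its remaining factors range over a finite set. Then $\mu_1-\mu$ takes finitely many values, while $\mu_1^2-\mu^2$ is bounded. Hence $\mu_1=\mu$ for large $\mu$.

Whenever $R$ enters the nonlinearity, inverting $L$ gives a factor $O(1/\mu)$. The vanishing of the coefficient therefore gives $P^\dagger R=O(|R|/\mu)$. Let $P$ range over at most two amplitudes that span all the others. Then $R=0$ for large $\mu$. ∎

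### 3.2. Interference of the tail modes

Rescale so that the least rate is 1. The nonzero components of the free waves in a given orthonormal basis are called *modes*.

Every monomial in $I$ is a product of *pairs* $P\bar Q$. A pair is *pure* if both modes lie in the same component, and *mixed* otherwise. A pure pair with $P\ne Q$ is a *cross term*; its exponent determines both rates. The quadratic part of $I$ is the sum of the pure pairs. Monomials of degree at least four with nonzero coefficient are called *higher*. At every exponent with $W\ne0$, the monomials must cancel.

Suppose that $G$, evaluated on the free waves, contains $gP_1P_2\bar P_3\bar P_4$, with order $M$ and slope $s$. Inverting the linear operator once for each factor shows that this monomial enters $I$ with coefficient

$$-\frac g{2M}\Big[\sum_{j=1,2}\frac1{M-2\mu_j+s}+\sum_{j=3,4}\frac1{M-2\mu_j-s}\Big]. \tag{8}$$

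A fraction with zero denominator is replaced by $-Mt/(2M-2\mu_j)$. For $g\ne0$ we obtain three rules.

**(R1)** If the monomial shares its exponent and a factor with a cross term, a denominator vanishes. The coefficient then depends on $t$, and cross terms cannot cancel it.

**(R2)** For $(P\bar Q)^2$ with rates $x,y$, the bracket is $4(x+y)/[(2y+s)(2x-s)]$. The coefficient never vanishes.

**(R3)** For $|A|^2\bar AR$ with rates $1$ and $y>1$, the bracket is $\frac2{1+y-s}+\frac1{1+y+s}+\frac1{3-y+s}$. The coefficient vanishes only if $W=(y+1)(y-5)$.

We now work with $q$ in the eigenbasis of $H$, where modes have frequencies $\lambda=\mu^2\pm\Gamma$. If $\Gamma=0$, we take the first basis vector along the free wave of rate 1.

The frequencies are not all equal. Otherwise Lemma 1(b), applied to $e^{-iHz}[q(z+\zeta,t)-e^{i\lambda\zeta}q(z,t)]$, would make $q$ stationary. So by Lemma 3 the pairs have a largest slope $w>0$. Define the *excess* of a term as $M-W/w$. It is additive under products and nonnegative on pairs.

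**Lemma 4.** $c_2=0$.

*Proof.* A pair $P\bar Q$ has zero excess exactly when $P$ minimizes $\mu-\lambda/w$ and $Q$ minimizes $\mu+\lambda/w$. Each component contains at most one such $Q$, and two such $Q$ have different rates. Distinct cross terms of zero excess therefore have distinct exponents.

Let $P\bar Q$ be a zero-excess pair of least order $\beta$. Higher monomials of zero excess have order at least $2\beta$, so no cross term of zero excess has smaller order. It follows that $P\bar Q$ is mixed and is the only zero-excess pair of order $\beta$.

If $c_2\ne0$, then by (R2) the monomial $(P\bar Q)^2$ must be cancelled by a cross term $P'\bar Q'$. By (R1), $P'\ne P$ and $Q'\neq Q$. Then $Q'$ lies in the component of $P$, and $P\bar Q'$ is a zero-excess cross term of order below $2\beta$. This is a contradiction. ∎

### 3.3. Tail with fixed polarization

Suppose that the rate 1 occurs in only one component, which we label as the first. Call this mode $A$.

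**Lemma 5.** *(a) Every pure pair has excess at least 2.*

*(b) If $c_1=0$, the second component has a mode. If its least rate is $\mu$, every cross term has excess at least $2\mu$.*

*(c) If $c_1=c_3=0$, each component has exactly one mode.*

*Proof.* If cross terms exist, take one of least excess and, among those, of least order. No other cross term shares its exponent. Otherwise one of the two would be $C\bar C'$ in the first component with $C,C'\ne A$, and $C\bar A$ would have smaller excess.

So it shares its exponent with a higher monomial. By minimality, that monomial has no cross term as a factor.

(a) Let the *charge* be the number of unbarred minus the number of barred second-component factors. A monomial of degree $2n$ uses the nonlinearity $n-1$ times. Since $c_2=0$, its charge has modulus at most $n-1$, so it contains a pure pair. That pair is some $|P|^2$, whose excess is at least 2.

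(b) The monomial involves the second component, since its frequency is nonzero. Every term of $G$ involving that component now contains $q_2\bar q_2$. So the monomial contains a pure pair of the second component. That pair is some $|R|^2$, whose excess is at least $2\mu$.

(c) Every monomial is now a product of pure pairs, so the frequency would be zero. Hence no cross term exists.

When there are no cross terms, both components have exactly one mode, because the frequencies are not all equal. ∎

By conjugation, these bounds also hold with $-w$ in place of $w$. Below, frequencies are measured from that of $A$, so $A$ and $\bar A$ have excess 1. In the rest of this subsection a prime denotes $-\partial_t$.

**Lemma 6.** $c_1=0$.

*Proof.* Suppose $c_1\ne0$. By Lemma 5(a), a zero-excess pair is mixed, and its first-component mode may be replaced by $A$. Choose the sign of $w$ so that $A\bar E$ has zero excess, with $E$ of least possible rate $1+\eta$. Here $\eta>0$. Put $\beta=2+\eta$.

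By Lemma 5(a) and induction on the order, the terms of $q_1,\bar q_1,q_2,\bar q_2$ have excess at least $1,1,3,-1$ respectively. Keep only the terms attaining these bounds. They solve the equations with $G$ replaced by $q_1\bar q_2(\bar c_1q_1\bar q_1+\bar c_3q_2\bar q_2)$, and their total intensity is $|A|^2$. Write

$$q_1=Af,\quad \bar q_2=\bar Eh,\quad q_1\bar q_1=\xi|A|^2,\quad p=\tfrac12\bar c_1q_1\bar q_2,\quad r=\bar c_3/\bar c_1,$$

and set $a=f'/f$ and $b=\eta+h'/h$. The series $f,h,\xi$ begin with 1, and

$$if_z+f''+2f'+pf=0,\qquad -ih_z+h''+2(1+\eta)h'+rph=0. \tag{9}$$

The first identity in (6) gives $\xi'=a\xi-b(1-\xi)$, whence $|q'|^2=(1-ab)|A|^2$. The second then gives

$$p\,[\xi+r(1-\xi)]=-2ab. \tag{10}$$

So $a$ and $p$ begin with $X$ and $-2\eta X$, where $X$ is a nonzero constant multiple of $A\bar E$. At order $\beta$, Eq. (9) forces $w=4-\eta$.

On a zero-excess exponential of order $d$, the linear operators in (9) now act as $d(d+\eta-2)$ and $d(d+\eta+6)$. The first is nonzero for $d\ge\beta$, and the second for $d>0$. Hence $a,b,p$ are power series in $X$ with constant coefficients, and

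$$a'=(2-\eta-a)a-p,\qquad b'=(\eta-b)(b+6)-rp,\qquad p'=(2+a+b)p. \tag{11}$$

Differentiating (10) gives $p(b+ra)=2(ab)'-4ab(1+a+b)$. Equation (11) gives $(ab)'=6\eta a-ab(4+a+b)-p(b+ra)$. Eliminating $p$,

$$(ab)'=2\eta a+ab(a+b). \tag{12}$$

Insert $a=X+a_2X^2+\cdots$, $b=\eta+b_1X+\cdots$ and $p=-2\eta X+p_2X^2+\cdots$, with $X'=\beta X$. Equations (11) and (12) give

$$(\eta+4)b_1=\eta r,\quad \beta p_2=-2\eta(1+b_1),\quad (3\eta+2)a_2=-1-p_2,\quad \beta\eta a_2+4b_1=\eta .$$

With $\Theta=\eta^2+6\eta+4$, the solution is

$$b_1=\frac{\eta\beta}{\Theta},\qquad a_2=\frac{\eta^2+2\eta-4}{\beta\Theta},\qquad r=\frac{\beta(\eta+4)}\Theta .$$

The next order of (11) gives

$$(3\eta+10)b_2=-b_1^2-rp_2,\quad 2\beta p_3=(1+b_1)p_2-2\eta(a_2+b_2),\quad 4(\eta+1)a_3=-2a_2-p_3 .$$

The coefficients of $X^3$ on the two sides of (12) then differ by

$$2\beta\eta a_3+(\eta+6)(a_2b_1+b_2)-2\eta a_2-b_1(1+b_1)=\frac{4\eta(\eta+3)(\eta+4)(3\eta^2+10\eta+4)}{(\eta+1)(3\eta+10)\Theta^2}.$$

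This is positive, a contradiction. ∎

**Lemma 7.** $c_3=0$.

*Proof.* Suppose $c_3\ne0$. Let $B$ be the second-component mode of least rate $\mu>1$, and put $\alpha=\mu-1$, $\beta=\mu+1$. By Lemma 5(b), we can choose the sign of $w$ so that $B\bar A$ has zero excess.

By induction, the terms of $q_2$ and $\bar q_2$ have excess at least $-1$ and $2\mu+1$. Denote the parts attaining these bounds by $Bf$ and $\bar Bh$. The terms of $q_1-A$ and $\bar q_1-\bar A$ have excess above 1, and at least $2\mu-1$ when their frequency is nonzero.

Put $Y=c_3B\bar A/(2\beta)$ and $\phi=\beta Yf$. Equation (1) and the part of $K$ with excess $2\mu$ give

$$if_z+f''+2\mu f'+\phi f=0,\qquad -ih_z+h''+2\mu h'+2\phi h=0, \tag{13}$$

$$2(\alpha f+f')(\alpha h+h')-\phi fh=2\alpha^2. \tag{14}$$

At any order $d>0$, at most one of the symbols $d(d+2\mu\mp w)$ in (13) vanishes. The first term that is not a constant times a power of $Y$ would therefore occur in only one of $f,h$, and would violate (14). So $f=\sum f_nY^n$ and $h=\sum h_nY^n$, with

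$$f_1=-\frac1{3\mu+1-w},\qquad h_1=-\frac2{3\mu+1+w}.$$

Equation (14) requires $4\alpha\mu(f_1+h_1)=\beta$. Its roots are $w=5\mu-1$ and $w=-(9\mu^2-1)/\beta$.

*First root.* Here $f_1=1/(2\alpha)$ and $h_1=-1/(4\mu)$. Next, $(\mu-3)f_2=f_1$ and $(9\mu+1)h_2=-(f_1+h_1)$, so $\mu\ne3$. The coefficient of $Y^2$ in (14) is

$$2\alpha(3\mu+1)(f_2+h_2)+8\mu^2f_1h_1-\beta(2f_1+h_1)=\frac{3\beta^2(13\mu^2+8\mu-1)}{4\mu\alpha(\mu-3)(9\mu+1)}\ne0 .$$

This root is therefore excluded.

*Second root.* Here $w<-4$. The series $f$ converges near $Y=0$ by majorization, since its symbols exceed $n^2\beta^2$. The series $h$ converges because it solves a linear equation with a regular singular point. Put $Y=e^{\beta x}$ with $x$ real, and regard (13) and (14) as real analytic ordinary differential equations in $x$. Then

$$\phi''+(-2-w)\phi'=\phi(\phi_*-\phi),\qquad \phi_*=\beta(\alpha-w)>0 .$$

The energy $\frac12\phi'^2-\frac12\phi_*\phi^2+\frac13\phi^3$ decreases from 0. So $\phi$ stays positive and bounded, and $\phi\to\phi_*$, $\phi'\to0$ as $x\to\infty$. Thus $a=f'/f\to-\beta$.

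For $\xi=fh$, Eq. (14) reads $2(\alpha+a)[\xi'+(\alpha-a)\xi]-\phi\xi=2\alpha^2$. Hence

$$\xi'=-\big(2\mu+\tfrac14\phi_*+o(1)\big)\xi-\tfrac12\alpha^2+o(1).$$

So $\xi$ has a nonzero limit and $\xi'\to0$, which gives $h'/h\to\beta$. The equation for $h$ then requires

$$0=\beta^2+(2\mu+w)\beta+2\phi_*=\beta(5\mu-1-w).$$

This is false, so the second root is excluded too. ∎

### 3.4. Tail with precessing polarization

Suppose now that both eigencomponents contain the rate 1. Then $\omega=2\Gamma>0$.

**Lemma 8.** *In this case also, $c_1=c_3=0$.*

*Proof.* After a translation and a choice of phases, the leading amplitude is $(\cos\vartheta,\sin\vartheta)$ with $0<\vartheta<\pi/2$. Express $\psi$ in the basis formed by this vector and $(-\sin\vartheta,\cos\vartheta)$. Modes now have frequency $\mu^2$, and $A=e^{-t+iz}$ is the only mode of rate 1. Since $c_2=0$, a suitable ordering of the eigenvectors gives

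$$G=G_0(z)|\psi_1|^4+4\,\mathrm{Re}\big[\gamma(z)|\psi_1|^2\psi_1\bar\psi_2\big]+O(|\psi_2|^2),$$

$$G_0=\text{const}+\sin2\vartheta\,\mathrm{Re}(De^{i\omega z}),\qquad \gamma=\gamma_-e^{-i\omega z}+\gamma_0+\gamma_+e^{i\omega z}.$$

Here

$$D=c_1\cos^2\vartheta+c_3\sin^2\vartheta,\quad 2\gamma_+=\sin^2\vartheta\,[(c_3-c_1)\cos^2\vartheta-D],\quad 2\bar\gamma_-=2\gamma_++D .$$

Assume $(c_1,c_3)\ne0$. The first component has no rate in $(1,3)$, because its cross term with $A$ could not be cancelled.

Suppose that the least rate $\mu$ of the second component is below 3. Call its mode $B$, and put $\Omega=\mu^2-1$. The higher monomials of order $3+\mu$ are $|A|^2\bar AB$ with the factors $\bar\gamma_-,\bar\gamma_0,\bar\gamma_+$, and their conjugates. The first three have frequencies $\Omega+\omega$, $\Omega$ and $\Omega-\omega$.

In both cases below, every cross term of order $3+\mu$ involves $A$ or $B$. Rules (R1) and (R3) then give

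$$\begin{aligned}\gamma_-\ne0&\ \Rightarrow\ \Omega+\omega=9-\mu^2,\ \text{and the second component has the rate }3,\\ \gamma_+\ne0&\ \Rightarrow\ \Omega-\omega\in\{0,\ -\Omega,\ 9-\mu^2,\ (\mu+1)(\mu-5)\}.\end{aligned} \tag{15}$$

*Case $D\ne0$.* By (R1) and (R2), the monomial $|A|^4e^{i\omega z}$ is cancelled by a cross term $B'\bar B$ of the second component. Its rates are $4-\mu$ and $\mu\in(1,2)$, so $\omega=16-8\mu$. Any further rate below 3 would form an uncancelled cross term with $B$. Thus (15) applies.

Since $\Omega+\omega=(3-\mu)(5-\mu)\ne9-\mu^2$, we have $\gamma_-=0$ and hence $\gamma_+\ne0$. With $\Omega-\omega=\mu^2+8\mu-17$, condition (15) leaves $\mu=\sqrt{33}-4$ or $\mu=\sqrt{13}-2$.

Consider $\bar\gamma_+|A|^2\bar AB'e^{-i\omega z}$, whose exponent is $(7-\mu,\Omega)$. Its coefficient is nonzero by (R3). Its order is below 6, and it differs from every $4+j(\mu-1)$ because $\mu$ is irrational. So no other higher monomial has this exponent.

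A cross term of order $7-\mu$ involves $A$, $B$ or $B'$, so its slope has modulus $5-\mu$, $7-3\mu$ or $\mu-1$. Each of these exceeds $\Omega/(7-\mu)$. The monomial is therefore uncancelled, a contradiction.

*Case $D=0$.* Now $G_0$ is constant and $\gamma_+=\bar\gamma_-\ne0$. The first component has no rate in $(1,3]$, and the second has at most one rate below 3, since otherwise a cross term would be uncancelled.

If there is such a mode $B$, then (15) gives $\omega=10-2\mu^2$ with $\mu^2\in\{3,\,11/3\}$, and the rate 3 is present. Thus $\mu$ is irrational and $\omega<8$ is rational. At order 6, $B$ enters $K$ only through cross terms of the irrational frequencies $\pm(36-12\mu)$.

Let $Ze^{-3t+iz}$ be the part of $\psi_2$ of order 3. Its forced harmonics are $Z_\pm=-\gamma_\pm/(8\mp\omega)$, except that $Z_+=\gamma_+t/6+\text{const}$ when $\omega=8$. A mode of rate 3 adds $Z_8e^{8iz}$. Apart from the contribution of $B$, the coefficient of $e^{-6t}$ in $K$ is

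$$4|Z_t-2Z|^2-4\,\mathrm{Re}(\bar\gamma Z)+\text{const}.$$

There are three possibilities.

- If $\omega<8$ and $Z_8\ne0$, the frequency $8+\omega$ has coefficient $-Z_8\bar\gamma_-[2+16/(8+\omega)]\ne0$. This covers the case where $B$ is present, since $8+\omega$ is then rational.
- If $\omega=8$, the same nonzero factor multiplies $\gamma_+t/6$.
- Otherwise the frequency $2\omega$ has coefficient $48\gamma_+\bar\gamma_-/(64-\omega^2)\ne0$.

In each case $K$ depends on $z$, a contradiction. ∎

### 3.5. Form of the beating soliton

Lemmas 4 and 6–8 establish (3). Hence $\psi=e^{-iHz}q$ is a soliton of (1) with $H=0$.

If $\psi$ is stationary, then $\Gamma\ne0$, and (4) holds in the eigenbasis of $H$ with $k_1=k_2$.

Otherwise Sections 3.2 and 3.3 apply to $\psi$. They provide an incoherent basis in which each component has one mode, with rates $k_1$ and $k_2$. The solutions $\psi(z+\zeta,t)$ and $\mathrm{diag}(e^{ik_1^2\zeta},e^{ik_2^2\zeta})\psi(z,t)$ then have the same expansion. By Lemma 1(b) they coincide, which gives (4).

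In both cases each profile is a decaying solution of a real linear second-order equation. It is therefore real up to a constant phase, which we absorb into $\mathbf n_j$. This gives (5) and proves part (i) of the Theorem. ∎

## 4. Conclusions

For two modes in any Hamiltonian Kerr medium, exact beating requires the nonlinearity to be invariant under the rotation produced by the linear coupling. In self-focusing media with nonzero coupling this is also sufficient. The superposition used in [5] to construct Manakov examples is, in the form (4), the only mechanism available. Finding all bright BSs thus reduces to the stationary problem (5).

The result concerns exponentially localized pulses with exactly rigid total intensity. It does not exclude long-lived approximate BSs or breathers with oscillating total intensity. Nonzero backgrounds and collisions are not treated here.
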